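# Filters versus ultrafilters in categorified convergence: the optimal equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saadia and Tarantino proved that taut vf-categories and taut virtual ultracategories form equivalent 2-categories. We show that this equivalence has a largest extension, characterize it, and prove that it is strictly larger. In particular, tautness can be dropped at principal ultrafilters and at P-points, but at no other weak P-point. We also answer their pushout question in ZFC, construct a virtual ultracategory that embeds in no vf-category, and show that whether metric spaces fall under the largest equivalence depends on large cardinals.

## 1. Known results and new results

Virtual ultracategories (*vu-categories*) were introduced in [S], [H] and [GMT]. Tautness is due to Saadia and Yuksel [SY]. Saadia and Tarantino [ST] introduced the filter analogue, *vf-categories*, and the forgetful 2-functor $U\colon\mathsf{vfCAT}\to\mathsf{vuCAT}$. To my knowledge, their main theorem is the best comparison so far.

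> **Theorem** [ST, Thm. 3.3.3]. $U$ restricts to a 2-equivalence between taut vf-categories and taut vu-categories.

Their proof uses the following spaces. Given a filter $\sigma$ on $S$ and filters $\tau_s$ on $T_s$, the space $J$ has points $a,b_s,c_{s,t}$. A set $V$ is open when $a\in V$ implies $\{s:b_s\in V\}\in\sigma$, and $b_s\in V$ implies $\{t:c_{s,t}\in V\}\in\tau_s$. The space $I_\sigma$ is the case where all $T_s$ are empty. Thus $J$ is obtained by gluing the spaces $I_{\tau_s}$ to $I_\sigma$ at the points $b_s$.

They ask whether this gluing is always a pushout in $\mathsf{vuCAT}$, and suggest that the existence of a counterexample might be independent of ZFC [ST, Rem. 3.2.6].

### The largest equivalence

Call a vf-category $Y$ **saturated** if, for every topological space $Z$, every vu-functor $UZ\to UY$ comes from a unique vf-functor $Z\to Y$. In §3 we define *cones* in a vu-category, which are compatible families of ultrafilter arrows. We call a vu-category **Segal** if its cones have unique composites.

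**Theorem A.** For a vu-category $X$, the following are equivalent.

- (a) $X$ is Segal.
- (b) For all $\sigma,(\tau_s)$, any vu-functors $UI_\sigma\to X$ and $UI_{\tau_s}\to X$ that agree at the points $b_s$ extend uniquely to $UJ$.
- (c) The 2-functor $\mathsf{vuCAT}(U-,X)$ is representable.
- (d) $X\cong UY$ for a saturated $Y$.

Moreover, $U$ restricts to a 2-equivalence
$$\mathsf{vfCAT}_{\rm saturated}\simeq\mathsf{vuCAT}_{\rm Segal},$$
and $\mathsf{vfCAT}(Y',Y)\cong\mathsf{vuCAT}(UY',UY)$ for saturated $Y$ and *arbitrary* $Y'$. The saturated vf-categories form the largest full sub-2-category that contains the topological spaces and on which $U$ is 2-fully faithful.

### A concrete weakening of tautness

Tautness means descent along every cover (see §2). Let $\mathcal D$ be a class of ultrafilters closed under images.

- A vu-category is **$\mathcal D$-taut** if it has descent along all maps $\mu'\to\mu$ with $\mu\notin\mathcal D$.
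- A **$\mathcal D$-cover** is a cover of filters $\tau\to\sigma$ through which every map $\mu\to\sigma$ with $\mu\in\mathcal D$ factors. A vf-category is **$\mathcal D$-taut** if it has descent along all $\mathcal D$-covers.

Let $\mathcal P$ be the class of ultrafilters for which every function on the carrier is constant or finite-to-one on a large set. It is closed under images and contains the principal ultrafilters. Its nonprincipal members on $\omega$ are the P-points.

**Theorem B.** Let $\mathcal D\subseteq\mathcal P$ be closed under images. Then $\mathcal D$-taut vu-categories are Segal, $\mathcal D$-taut vf-categories are saturated, and $U$ restricts to a 2-equivalence
$$\mathsf{vfCAT}_{\mathcal D\text{-taut}}\simeq\mathsf{vuCAT}_{\mathcal D\text{-taut}}.$$

The theorem of [ST] is the case $\mathcal D=\emptyset$. Our proof does not use it.

### Sharpness

Call an ultrafilter **RF-minimal** (for Rudin–Frolík) if, whenever it is isomorphic to a sum $\nu\cdot\rho_k$ of ultrafilters, either $\nu$ is principal or almost every $\rho_k$ is. Members of $\mathcal P$ are RF-minimal: apply the definition of $\mathcal P$ to the projection of the sum.

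**Theorem C** (ZFC).

1. For each nonempty $\mathcal D$ as in Theorem B, all the inclusions
$$\text{taut}\subsetneq\mathcal D\text{-taut}\subsetneq\text{Segal}\subsetneq\text{all vu-categories}$$
are strict, already for vu-posets.
2. The equivalence in Theorem B fails whenever $\mathcal D$ contains an RF-minimal ultrafilter outside $\mathcal P$.
3. If $\sigma$ and all $\tau_s$ are the Fréchet filter on $\omega$, then $J$ is not the pushout in $\mathsf{vuCAT}$. Also, $U$ has no right 2-adjoint.
4. Some vu-category with countably many points has no faithful vu-functor to $UY$ for any vf-category $Y$. In particular, $U$ is not essentially surjective.

Let $\mathsf{Met}$ be the vf-category of metric spaces of diameter at most $1$ [ST, Ex. 1.3.7]. It is not taut [ST, Rem. 2.1.11].

**Theorem D.** If there is no measurable cardinal, then $U\mathsf{Met}$ is Segal. If the least measurable cardinal is strongly compact, then it is not. So if a strongly compact cardinal is consistent, the statement "$U\mathsf{Met}$ is Segal" is independent of ZFC.

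## 2. Preliminaries

We work in ZFC, with the size conventions and strict 2-categorical conventions of [ST]. Filters may be improper, and "a.e." means "on a large set". Families and maps are taken up to a.e. equality, so we freely shrink carriers to large sets.

A *map* $\phi\colon\tau\to\sigma$ is a function with $\sigma\subseteq\phi_*\tau$. It is a *cover* if equality holds. A map of ultrafilters is always a cover, and it is invertible exactly when it is injective on a large set. We write $!\colon\sigma\to1$ for the map to the one-point ultrafilter, and $\delta_L$ for the filter $\{L\}$.

The *sum* $\sigma\cdot\tau_s$ consists of the sets $A\subseteq\coprod_sT_s$ whose fibre $A_s$ lies in $\tau_s$ for a.e. $s$. We suppress its unit and associativity isomorphisms, and write $\mathrm{pr}$ for its projection to $\sigma$. We use two kinds of maps out of sums:
$$(\phi\cdot\psi)(k,y)=(\phi k,\psi_ky),\qquad \langle\phi_\ell\rangle(\ell,y)=\phi_\ell y.$$

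A *vf-category* $Y$ has a class of points and sets $Y_\sigma(p,q)$ of arrows of *type* $\sigma$, from a point $p$ to a $\sigma$-family $q$. It has functorial reindexing maps $\phi^*$, identities of type $1$, and a unital, associative composition. If $u$ has type $\sigma$ and $v_s$ has type $\tau_s$, then $v_s\circ u$ has type $\sigma\cdot\tau_s$, and
$$(\phi\cdot\psi)^*(v_s\circ u)=(\psi_k^*v_{\phi k})\circ\phi^*u.\tag{N}$$
A *vu-category* is defined in the same way using only ultrafilters. A topological space has one arrow in $Y_\sigma(p,q)$ if $q_*\sigma$ converges to $p$, and none otherwise.

The *diagonal* $d_\lambda$ is the reindexing of an identity along $\lambda\to1$. By (N),
$$d_{\tau_s}\circ u=\mathrm{pr}^*u,\qquad(\phi_\ell^*u)\circ d_\lambda=\langle\phi_\ell\rangle^*u.\tag{D}$$
In every vf-category, restriction to the summands is a bijection
$$Y_{\delta_L\cdot\sigma_\ell}(p,q)\cong\prod_{\ell\in L}Y_{\sigma_\ell}(p,q),\tag{P}$$
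with inverse $(u_\ell)\mapsto u_\ell\circ d_{\delta_L}$ [ST, Cor. 1.5.8]. In particular, an arrow can be specified piece by piece over a finite partition of its carrier.

Let $\phi\colon\tau\to\sigma$ be a cover. An arrow $u\in Y_\tau(p,q\phi)$ is *$\phi$-reducible* if $\psi_1^*u=\psi_2^*u$ whenever $\phi\psi_1=\phi\psi_2$. In a vu-category the $\psi_i$ range over maps of ultrafilters. *Descent along $\phi$* means that every $\phi$-reducible arrow is $\phi^*v$ for a unique $v$. It implies that $\phi^*$ is injective. A vu-category has *descent at $\mu$* if it has descent along all maps into $\mu$. Spaces are taut, since convergence depends only on $q_*\sigma$.

A **probe** of $\sigma$ is a map $\chi\colon\mu\to\sigma$ from an ultrafilter. Its *thickenings* are the probes $\chi\theta$. A probe of $\sigma\cdot\tau_s$ is **split** if it has the form $\phi\cdot\psi$, where $\phi$ and all $\psi_k$ are probes.

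**Lemma 1.**

- (a) If $\phi\colon\tau\to\sigma$ is a cover, every probe of $\sigma$ has a thickening that factors through $\phi$.
- (b) Every ultrafilter $\mu$ refining $\sigma\cdot\tau_s$ is the image of a split probe.
- (c) If all $\tau_s$ are ultrafilters, such a $\mu$ equals $(\mathrm{pr}_*\mu)\cdot\tau_s$.

*Proof.* (a) This is the standard amalgamation argument. For a probe $\chi\colon\mu\to\sigma$, the sets $\{(m,t)\in A\times B:\chi m=\phi t\}$, with $A\in\mu$ and $B\in\tau$, are nonempty because $\phi(B)\in\sigma$. They form a filter base. Take an ultrafilter containing them, with its two projections.

(b) Let $K$ be the set of pairs $k=(s_k,\rho_k)$, where $\rho_k$ is an ultrafilter refining $\tau_{s_k}$. For $A\in\mu$ put $K_A=\{k:A_{s_k}\in\rho_k\}$. If $K_A$ were empty, then $T_s\setminus A_s\in\tau_s$ for all $s$, and the complement of $A$ would lie in $\mu$. Also $K_{A\cap B}=K_A\cap K_B$. So some ultrafilter $\nu$ contains every $K_A$. The function $(k,t)\mapsto(s_k,t)$ sends $\nu\cdot\rho_k$ to $\mu$. Hence $k\mapsto s_k$ sends $\nu$ to $\mathrm{pr}_*\mu\supseteq\sigma$, and we have a split probe.

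(c) Suppose $B=\{s:A_s\in\tau_s\}$ lies in $\mathrm{pr}_*\mu$. Then $\mu$ contains both $\mathrm{pr}^{-1}B$ and $A\cup\mathrm{pr}^{-1}(S\setminus B)$, so it contains $A$. An inclusion of ultrafilters is an equality. ∎

## 3. Cones and the Segal condition

Let $X$ be any vu-category and $\sigma$ any filter. A **cone** $F\colon p\Rightarrow_\sigma q$ assigns to each probe $\chi\colon\mu\to\sigma$ an arrow $F(\chi)\in X_\mu(p,q\chi)$, such that
$$F(\chi\theta)=\theta^*F(\chi),\tag{C1}$$
$$F(\langle\chi_\ell\rangle)=F(\chi_\ell)\circ d_\lambda\tag{C2}$$
for all thickenings, and for all families of probes $\chi_\ell$ indexed by an ultrafilter $\lambda$. By (C1), the cones $p\Rightarrow_\sigma q$ form a set. They are reindexed by $(\phi^*F)(\chi)=F(\phi\chi)$. Cones are an explicit form of the vu-functors $UI_\sigma\to X$ used in [ST]; see Lemma 4.

Given cones $F\colon p\Rightarrow_\sigma q$ and $G_s\colon q_s\Rightarrow_{\tau_s}r_s$, a **composite** is a cone $W\colon p\Rightarrow_{\sigma\cdot\tau_s}r$ such that
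$$W(\phi\cdot\psi)=G_{\phi k}(\psi_k)\circ F(\phi)\tag{S}$$
for every split probe. We call $X$ **Segal** if a composite always exists and is unique. We then denote it by $G\circ F$. Associativity is not assumed.

An arrow $u$ of a vf-category $Y$ gives a cone $\hat u(\chi)=\chi^*u$ in $UY$, by (D). By (N), $\widehat{v\circ u}$ is a composite of $\hat u$ and the $\hat v_s$. In a vu-category, the same formula identifies arrows with cones of ultrafilter type, with inverse $F\mapsto F(\mathrm{id})$. Vu-functors preserve cones and composites.

**Proposition 2.** If $X$ is Segal, its points and cones form a vf-category $RX$, and $URX\cong X$.

*Proof.* The cone $(\phi\cdot\psi)^*(G\circ F)$ satisfies (S) for $\phi^*F$ and the $\psi_k^*G_{\phi k}$, so uniqueness gives (N). One unit law follows from (C1) and (D), and the other from (C2). On ultrafilter types, composition is that of $X$.

It remains to prove associativity. Let $F$, $G_s$, $H_{s,t}$ be composable cones of types $\sigma$, $\tau_s$, $\gamma_{s,t}$.

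*Step 1: all $\gamma_{s,t}$ are ultrafilters.* Write $H_{s,t}=\hat h_{s,t}$. We show that $W=H\circ(G\circ F)$ satisfies (S) for $F$ and the cones $H\circ G_s$.

Take a probe $\phi$ of $\sigma$ and probes $\psi_k$ of $\tau_{\phi k}\cdot\gamma_{\phi k,t}$. By Lemma 1(c), $\psi_k$ factors through $\iota_k\cdot\mathrm{id}$ for a probe $\iota_k$ of $\tau_{\phi k}$. Equation (S) is preserved by thickening the $\psi_k$, by (C1) and (N). So we may assume $\psi_k=\iota_k\cdot\mathrm{id}$. Then
$$W(\phi\cdot\psi)=h\circ(G\circ F)(\phi\cdot\iota)=\bigl(h\circ G_{\phi k}(\iota_k)\bigr)\circ F(\phi)=(H\circ G_{\phi k})(\psi_k)\circ F(\phi).$$
By uniqueness, $W=(H\circ G)\circ F$.

*Step 2: the general case.* We show that $W'=(H\circ G)\circ F$ satisfies (S) for $G\circ F$ and $H$. Take a probe $\chi\colon\nu\to\sigma\cdot\tau_s$, written $\chi k=(s_k,t_k)$, and probes $\psi_k$ of $\gamma_{\chi k}$.

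Put $K_s=\{k:s_k=s\}$ and define $e_s\colon K_s\to T_s$ by $e_sk=t_k$. Let $\tilde\tau_s$ be the possibly improper filter on $K_s$ generated by the sets $e_s^{-1}B$, $B\in\tau_s$. Then $\tilde\chi k=(s_k,k)$ is a probe of $\sigma\cdot\tilde\tau_s$, and $\chi=(\mathrm{id}\cdot e)\tilde\chi$.

Put $\tilde G_s=e_s^*G_s$ and $\tilde H_{s,k}=\psi_k^*H_{\chi k}$. The latter cones have ultrafilter type. By (N) and Step 1,
$$(\mathrm{id}\cdot(e\cdot\psi))^*W'=(\tilde H\circ\tilde G)\circ F=\tilde H\circ(\tilde G\circ F).$$
Evaluating at the split probe $\tilde\chi\cdot\mathrm{id}$ gives
$$W'(\chi\cdot\psi)=H_{\chi k}(\psi_k)\circ(\tilde G\circ F)(\tilde\chi)=H_{\chi k}(\psi_k)\circ(G\circ F)(\chi).$$
Uniqueness finishes the proof. ∎

**Proposition 3.** If $X$ is Segal and $Y$ is any vf-category, then $U$ induces an isomorphism of categories $\mathsf{vfCAT}(Y,RX)\cong\mathsf{vuCAT}(UY,X)$.

*Proof.* Let $E\colon UY\to X$ be a vu-functor. Any extension $\bar E$ commutes with reindexing, so it must satisfy $(\bar Eu)(\chi)=E(\chi^*u)$. This formula preserves identities and reindexing. It preserves composition because composites in $X$ are unique.

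Let $\alpha\colon E\Rightarrow E'$ be a vu-transformation. By (N), the equation $\alpha_{q_s}\circ\bar Eu=\bar E'u\circ\alpha_p$, evaluated at a probe $\chi$, is the naturality of $\alpha$ at $\chi^*u$. So $\alpha$ is also a vf-transformation. ∎

## 4. Proof of Theorem A

**Lemma 4.** Fix images $p,q_s,r_{s,t}$ for the points of $J$.

- (a) Vu-functors $UJ\to X$ with these values correspond to triples $(F,(G_s)_{s\in S},W)$, where $F\colon p\Rightarrow_\sigma q$ and $G_s\colon q_s\Rightarrow_{\tau_s}r_s$ are cones and $W$ is a composite of them.
- (b) Vf-functors $J\to Y$ with these values correspond to pairs $(u,(v_s)_{s\in S})$ with $u\in Y_\sigma(p,q)$ and $v_s\in Y_{\tau_s}(q_s,r_s)$.

In particular, $I_\sigma$ classifies cones in vu-categories and, as in [ST, Cor. 3.1.6], arrows in vf-categories.

*Proof.* Call $\{a\}$, $\{b_s\}_s$ and $\{c_{s,t}\}_{s,t}$ the *layers* of $J$. Call an arrow *pure* if its codomain lies a.e. in one layer. Let $u^0$ be the $\sigma$-arrow from $a$ to $(b_s)$, and $v_s^0$ the $\tau_s$-arrow from $b_s$ to $(c_{s,t})_t$. By the definition of the topology, the pure arrows of proper type are exactly the diagonals and the arrows
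$$\phi^*u^0,\qquad\psi^*v^0_s,\qquad\chi^*(v^0_s\circ u^0).$$
The maps $\phi,\psi,\chi$ are determined by the codomain.

Call a composite $w'_k\circ w$ *pure* if $w$ is pure and the $w'_k$ all have codomain in one common layer. A pure composite of proper type is of one of three kinds:

1. the $w'_k$ are diagonals;
2. $w$ is a diagonal;
3. $w=\phi^*u^0$ and $w'_k=\psi_k^*v^0_{\phi k}$.

(a) In $UJ$ all arrows and composites are pure. So an assignment on arrows that preserves identities and reindexing is the same as a triple $(F,(G_s),W)$ satisfying (C1). It preserves composites of kind 1 by (D). It preserves those of kind 2 exactly when (C2) holds, and those of kind 3 exactly when (S) holds.

(b) Given $(u,(v_s))$, send diagonals to diagonals, and send the other pure arrows to $\phi^*u$, $\psi^*v_s$ and $\chi^*(v_s\circ u)$. Arrows of improper type are unique by (P). For a general arrow, partition its carrier by layers and use (P). These values are forced, and they commute with reindexing.

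To check a composite, partition its carrier by the layers of the intermediate and final points. By (P) and (N), it suffices to check pure composites. Kinds 1 and 2 are preserved by (D), and kind 3 by (N). ∎

*Proof of Theorem A.* Lemma 4(a) gives (a)⇔(b). If $X$ is Segal, Propositions 2 and 3 give (c), and they give (d) with $Y=RX$.

Under (c) or (d), there is a $Y$ such that vu-functors $UZ\to X$ correspond to vf-functors $Z\to Y$, naturally in the space $Z$. Lemma 4(b) then gives (b).

Let $Y$ be saturated. Then $UY$ is Segal, and $u\mapsto\hat u$ is a vf-functor $Y\to RUY$ that is the identity on points. It is bijective on arrows, by Lemma 4 and saturation at the spaces $I_\sigma$. So $Y\cong RUY$. Proposition 3 now gives $\mathsf{vfCAT}(Y',Y)\cong\mathsf{vuCAT}(UY',UY)$ for all $Y'$. Together with (a)⇔(d), this proves the 2-equivalence.

If $U$ is 2-fully faithful on a full sub-2-category containing the spaces, its objects are saturated by definition. Spaces are themselves saturated, because continuity is detected by ultrafilter convergence. ∎

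## 5. Proof of Theorem B

Fix composable cones $F$ and $(G_s)$ in a vu-category. A *presentation* of a probe $\chi\colon\mu\to\sigma\cdot\tau_s$ is a factorization $\chi=(\phi\cdot\psi)\theta$ through a split probe $\phi\cdot\psi\colon\nu\cdot\rho_k\to\sigma\cdot\tau_s$. Its *value* is
$$\theta^*\bigl(G_{\phi k}(\psi_k)\circ F(\phi)\bigr).$$
We write $M$ for the carrier of $\mu$ and $\chi m=(s_m,t_m)$. The two coordinate functions are $s_\bullet$ and $t_\bullet$.

**Lemma 5.** In any vu-category, the values of two presentations of $\chi$ become equal after reindexing along some map of ultrafilters into $\mu$.

*Proof.* Mark the second presentation with primes. Shrink the carriers so that both factorizations hold pointwise. Put $M_s=\{m:s_m=s\}$, $K_s=\phi^{-1}(s)$ and $K'_s=\phi'^{-1}(s)$. Let $\gamma_s$ be the smallest filter on $M_s$ for which $\theta$ and $\theta'$ restrict to maps into $\delta_{K_s}\cdot\rho_k$ and $\delta_{K'_s}\cdot\rho'_{k'}$.

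Identify $M$ with $\coprod_sM_s$. The $K_s$ are disjoint, as are the $K'_s$. So each $(\sigma\cdot\gamma_s)$-large set contains a set
$$s_\bullet^{-1}S_0\cap\theta^{-1}B\cap\theta'^{-1}B',$$
where $S_0\in\sigma$ and *every* fibre of $B$ and of $B'$ is large. Hence $\mu$ refines $\sigma\cdot\gamma_s$.

By Lemma 1(b), $\mu$ is the image of a split probe $\alpha\cdot\varepsilon\colon\lambda\cdot\eta_\ell\to\sigma\cdot\gamma_s$. Regard it as a map $e\colon\lambda\cdot\eta_\ell\to\mu$.

By Lemma 1(c), $\theta\varepsilon_\ell$ defines a map $\zeta_\ell\colon\eta_\ell\to\nu_\ell\cdot\rho_k$ for some ultrafilter $\nu_\ell$ on $K_{\alpha\ell}$. Put $\beta(\ell,k)=k$. Then $\theta e=(\beta\cdot\mathrm{id})(\mathrm{id}\cdot\zeta)$. Projecting to the coordinate $k$ shows that $\beta$ is a map $\lambda\cdot\nu_\ell\to\nu$.

Since $\phi\beta=\alpha\,\mathrm{pr}$, (C1) and (D) give $\beta^*F(\phi)=d_{\nu_\ell}\circ F(\alpha)$. Using (N), associativity, (C2) and (C1), we get
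$$\begin{aligned}
e^*\theta^*\bigl(G_{\phi k}(\psi_k)\circ F(\phi)\bigr)
&=(\mathrm{id}\cdot\zeta)^*\bigl((G_{\alpha\ell}(\psi_k)\circ d_{\nu_\ell})\circ F(\alpha)\bigr)\\
&=G_{\alpha\ell}(\langle\psi_k\rangle\zeta_\ell)\circ F(\alpha)\\
&=G_{\alpha\ell}(t_\bullet\varepsilon_\ell)\circ F(\alpha).
\end{aligned}$$
The same computation for the second presentation ends in the same expression. ∎

**Lemma 6.** If $\mu\in\mathcal P$, then $\chi$ has a presentation, and all its presentations have the same value.

*Proof.* If $s_\bullet$ is a.e. equal to a constant $s$, then $s\colon1\to\sigma$ and $t_\bullet\colon\mu\to\tau_s$ are probes. This presents $\chi$ through $\mu\cong1\cdot\mu$.

Otherwise we may assume that every fibre $M_s$ of $s_\bullet$ is finite. Choose $B_s\in\tau_s$ omitting those $t_m$, $m\in M_s$, that are not in $\bigcap\tau_s$. For a.e. $m$ we have $t_m\in B_{s_m}$, so $t_m\colon1\to\tau_{s_m}$ is a probe. This presents $\chi$ through $\mu\cong\mu\cdot1$.

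In any presentation, $\nu\cdot\rho_k$ is an image of $\mu$, so it lies in $\mathcal P$ and is RF-minimal. There are two cases.

- If $\nu$ is principal, then $s_\bullet$ is a constant $s$ and the value is $w_1=G_s(t_\bullet)\circ F(s)$.
- If a.e. $\rho_k$ is principal, then a.e. $t_m$ is a probe and the value is $w_2=G_{s_m}(t_m)\circ F(s_\bullet)$.

Each expression depends only on $\chi$. If both cases occur, then $F(s_\bullet)=d_\mu\circ F(s)$, and (C2) gives $w_2=(G_s(t_m)\circ d_\mu)\circ F(s)=w_1$. ∎

For the rest of this section, $\mathcal D\subseteq\mathcal P$ is closed under images.

**Lemma 7.** Let $X$ be a $\mathcal D$-taut vu-category. Let $\mathcal S$ be a class of pairs $(\chi,w)$, where $\chi\colon\mu\to\sigma$ is a probe and $w\in X_\mu(p,q\chi)$. Assume:

- (i) $\mathcal S$ is closed under $(\chi,w)\mapsto(\chi\theta,\theta^*w)$, and under $(\chi_\ell,w_\ell)_\ell\mapsto(\langle\chi_\ell\rangle,w_\ell\circ d_\lambda)$ for ultrafilters $\lambda$.
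- (ii) Every probe has a thickening that occurs in $\mathcal S$, and every probe with domain in $\mathcal D$ itself occurs.
- (iii) Each probe occurs with at most one $w$.

Then there is a unique cone $W$ with $W(\chi)=w$ for all $(\chi,w)\in\mathcal S$.

*Proof.* We claim that for each probe $\chi\colon\mu\to\sigma$ there is a unique arrow $W(\chi)$ such that
$$\theta^*W(\chi)=w\quad\text{whenever }(\chi\theta,w)\in\mathcal S.\tag{$*$}$$
For $\mu\in\mathcal D$ this is immediate from (i)–(iii).

For $\mu\notin\mathcal D$, choose $(\chi\theta,w)\in\mathcal S$. By (i) and (iii), $w$ is $\theta$-reducible, so $w=\theta^*W(\chi)$ for a unique $W(\chi)$. Given another pair $(\chi\theta',w')$, Lemma 1(a) gives $\eta,\eta'$ with $\theta\eta=\theta'\eta'$. Then $\eta'^*\theta'^*W(\chi)=\eta^*w=\eta'^*w'$. The domain of $\theta'$ is not in $\mathcal D$, so $\eta'^*$ is injective. This proves the claim.

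The uniqueness in $(*)$ gives (C1). For (C2), take probes $\chi_\ell\colon\mu_\ell\to\sigma$ and choose $(\chi_\ell\theta_\ell,w_\ell)\in\mathcal S$. By (i), $(*)$ and (N), both sides of (C2) reindex along $\mathrm{id}\cdot\theta$ to $w_\ell\circ d_\lambda$. This suffices if $\lambda\cdot\mu_\ell\notin\mathcal D$.

Otherwise $\lambda\cdot\mu_\ell$ is RF-minimal. If $\lambda$ is principal, (C2) follows from (C1). If a.e. $\mu_\ell$ is principal, these $\mu_\ell$ lie in $\mathcal D$, and we may choose $\theta_\ell=\mathrm{id}$. ∎

*Proof of Theorem B.* There are three steps.

**A $\mathcal D$-taut $X$ is Segal.** Given $F$ and $(G_s)$, let $\mathcal S$ consist of the pairs $(\chi,w)$ where $w$ is the value of a presentation of $\chi$. It is closed under reindexing. For split probes $\phi_\ell\cdot\psi_\ell$, the probe $\langle\phi_\ell\cdot\psi_\ell\rangle=\langle\phi_\ell\rangle\cdot\psi$ is again split. By (C2), its value is
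$$G(\psi_{\ell,k})\circ F(\langle\phi_\ell\rangle)=\bigl(G(\psi_{\ell,k})\circ F(\phi_\ell)\bigr)\circ d_\lambda.$$
With (N), this gives (i).

Condition (ii) follows from Lemma 1(a),(b) and Lemma 6. Condition (iii) follows from Lemma 6 for domains in $\mathcal D$, and from Lemma 5 and descent for other domains. Lemma 7 gives a unique composite.

**$RX$ is $\mathcal D$-taut.** Let $\phi\colon\tau\to\sigma$ be a $\mathcal D$-cover and $F$ a $\phi$-reducible cone. Consider the pairs $(\phi\chi,F(\chi))$, for probes $\chi$ of $\tau$. They satisfy (i) because $F$ is a cone. They satisfy (ii) by Lemma 1(a) and the definition of a $\mathcal D$-cover, and (iii) by reducibility. Lemma 7 gives a unique $W$ with $\phi^*W=F$.

**If $Y$ is $\mathcal D$-taut, then so is $UY$, and $Y\cong RUY$.** This step adapts [ST, Cor. 2.3.2 and Lem. 3.3.1]. Let $\iota_\ell\colon\sigma_\ell\to\sigma$, $\ell\in L$, list the ultrafilters refining $\sigma$. The map $c=\langle\iota_\ell\rangle\colon\delta_L\cdot\sigma_\ell\to\sigma$ is a cover through which every probe factors, so it is a $\mathcal D$-cover. By descent and (P), $u\mapsto\hat u$ is injective.

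Given a cone $F$ of type $\sigma$, put $v=F(\iota_\ell)\circ d_{\delta_L}$. By Lemma 1(c), every ultrafilter refining $\delta_L\cdot\sigma_\ell$ has the form $\lambda\cdot\sigma_\ell$. So (N) and (C2) give $\hat v=c^*F$. By the injectivity just proved, $v$ is $c$-reducible, and hence $v=c^*u$ for some $u$. Every probe factors through $c$, so $\hat u=F$. Thus $u\mapsto\hat u$ is bijective.

Now let $\theta\colon\mu'\to\mu$ be a map of ultrafilters with $\mu\notin\mathcal D$. It is a $\mathcal D$-cover, because no member of $\mathcal D$ maps to $\mu$. An arrow that is $\theta$-reducible in $UY$ is $\theta$-reducible in $Y$, since probes detect equality. So $UY$ is $\mathcal D$-taut, hence Segal, and $Y\cong RUY$ is saturated.

The equivalence of Theorem A therefore restricts as claimed. ∎

## 6. Proof of Theorem C

A *weak P-point* is a point of $\omega^*=\beta\omega\setminus\omega$ that is not in the closure of any countable set of other points of $\omega^*$. We use two theorems of ZFC.

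- There is a weak P-point that is not a P-point (Kunen [K]).
- Every point of $\omega^*$ is the image of a weak P-point under some function $\omega\to\omega$ (van Mill [vM, §4.5]).

A weak P-point $\xi$ is RF-minimal. Indeed, let $f\colon\nu\cdot\rho_k\to\xi$ be an isomorphism, and shrink the carriers so that $f$ is injective. Then $\xi$ is the $\nu$-limit of the countably many points $f_*\rho_k$. If $\nu$ and the $\rho_k$ were nonprincipal, these points would lie in $\omega^*\setminus\{\xi\}$.

### Parts 2 and 3

Let $\xi\notin\mathcal P$ be an RF-minimal ultrafilter on $M$. Choose $f\colon M\to S$ that is neither constant nor finite-to-one on any large set. Transport $\xi$ to $S\times M$ along $m\mapsto(fm,m)$.

Let $\sigma$ and $\tau_s=\tau$ be the cofinite filters on $S$ and $M$. The ultrafilter $\xi$ contains no column and no set with all columns finite. Hence it refines $\sigma\cdot\tau$.

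Form $X$ from $UJ$ by deleting the arrows $\chi^*(v^0_s\circ u^0)$ for which $\chi$ is an isomorphism onto $\xi$. We check that $X$ is a vu-poset.

- *Reindexing.* If $\chi\theta$ is an isomorphism onto $\xi$, then $\theta$ is injective on a large set, hence invertible. So $\chi$ is also an isomorphism onto $\xi$.
- *Composition.* Suppose a deleted arrow is a composite $v_k\circ u$ in $UJ$. By RF-minimality, either $u$ or a.e. $v_k$ has principal type. Since $J$ is a $T_1$ space, arrows of principal type are identities. So the other factor is itself deleted.

Since $UJ$ is taut, $X$ has descent at every ultrafilter not isomorphic to $\xi$. The cones $\hat u^0$ and $\hat v^0_s$ lie in $X$. They have no composite, since there is no arrow at the probe $\xi\to\sigma\cdot\tau$. So $X$ is not Segal.

If $\xi\in\mathcal D$, then $X$ is $\mathcal D$-taut. Spaces are $\mathcal D$-taut too, so by Theorem A the equivalence of Theorem B would force $X$ to be Segal. This proves part 2.

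By Kunen's theorem we can take $S=M=\omega$. The inclusions of $UI_\sigma$ and the $UI_{\tau_s}$ into $X$ then do not extend to $UJ$, so $UJ$ is not the pushout. By Theorem A(c), $U$ has no right 2-adjoint. This proves part 3.

### Part 1

The last inclusion is strict by the example above. For the others, let $\mathcal E$ be either a nonempty $\mathcal D\subseteq\mathcal P$ closed under images, or the class $\mathcal C$ of ultrafilters containing a countable set. In both cases, $\nu\cdot\rho_k\in\mathcal E$ implies that $\nu$ and a.e. $\rho_k$ lie in $\mathcal E$.

So there is a vu-poset $\Sigma_{\mathcal E}$ on $\{a,b\}$ whose arrows are the diagonals and, for each $\mu\notin\mathcal E$, one $\mu$-arrow from $a$ to the constant family $b$. It has descent at every $\mu\notin\mathcal E$. It fails descent at every $\mu\in\mathcal E$, since some ultrafilter outside $\mathcal E$ maps to $\mu$.

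Thus $\Sigma_{\mathcal D}$ is $\mathcal D$-taut but not taut. Also $\Sigma_{\mathcal C}$ is not $\mathcal P$-taut, because $\mathcal C$ contains sums of nonprincipal ultrafilters. It remains to show that $\Sigma_{\mathcal C}$ is Segal.

Call a set *null* if its complement is large. A cone $b\Rightarrow_\sigma q$ exists exactly when $q=b$ a.e. A cone $a\Rightarrow_\sigma q$ exists exactly when every countable subset of $q^{-1}(b)$ is null. In a vu-poset we only need the existence of a cone of the composite type, and for domain $b$ this is clear.

Take cones $a\Rightarrow_\sigma q$ and $q_s\Rightarrow_{\tau_s}r_s$, and a countable $A\subseteq r^{-1}(b)$. The $s$ with $q_s=b$ and $A_s\ne\emptyset$ form a countable set, which is therefore $\sigma$-null. When $q_s=a$, the fibre $A_s$ is $\tau_s$-null. So $A$ is $(\sigma\cdot\tau_s)$-null, as required.

### Part 4

Fix a nonprincipal ultrafilter $\rho$ on $\omega$. By van Mill's theorem there are a weak P-point $\xi$ on $K=\omega$ and a map $(n,x)\colon\xi\to\rho\cdot\rho$. The function $n$ is unbounded on every $\xi$-large set.

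Let $C$ be the category with objects $a,b,c_k$ ($k\in K$) and non-identity arrows
$$l,r\colon a\to b,\qquad g_{i,k}\colon b\to c_k,\qquad w_{i,k}\colon a\to c_k\qquad(i\in\omega),$$
where $g_{i,k}l=w_{i,k}$ and $g_{i,k}r=w_{i+1,k}$. Call $i$ the *index* of $g_{i,k}$ and of $w_{i,k}$. Let $A$ be the vu-category in which $A_\mu(p,q)$ is the ultraproduct of the sets $C(p,q_m)$, with pointwise composition.

Call a $\mu$-family *critical* if it is $(c_{fm})_m$ for an isomorphism $f\colon\mu\to\xi$. Define an equivalence relation $\sim$ on parallel arrows of $A$:

- for principal type, it is equality;
- for critical codomain, two arrows are related if the difference of their indices is bounded on a large set;
- in all other cases, any two parallel arrows are related.

Reindexing preserves $\sim$. Indeed, images of principal ultrafilters are principal, and if $q\theta$ is critical then $\theta$ is invertible.

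For composition, let $u\sim u'$ have type $\nu$, and let $v_j\sim v'_j$ have type $\rho_j$. If $\nu\cdot\rho_j$ is principal, the composites are equal. The only other case to check is a critical codomain. There RF-minimality of $\xi$ leaves two possibilities.

- *$\nu$ is principal.* Then $u=u'$, and precomposing with it does not change differences of indices.
- *A.e. $\rho_j$ is principal.* Then $v_j=v'_j$ a.e. If the intermediate points lie a.e. in $\{a,b\}$, the indices of the composites differ by at most $1$. Otherwise the $v_j$ are identities, and the composites are $u\sim u'$.

So $X=A/{\sim}$ is a vu-category. In $X$ we have $!^*l={!^*r}$ for $!\colon\rho\to1$. On the other hand, since $n$ is unbounded,
$$w_{n(k),k}\circ d_\xi\ne w_{0,k}\circ d_\xi.\tag{$\dagger$}$$

Now let $E\colon X\to UY$ be any vu-functor. By (P), $Y$ has an arrow $G_i$ of type $\delta_K$ with components $Eg_{i,k}$. It also has an arrow $W$ of type $\delta_{\omega\times K}$ with components $Ew_{i,k}$. Define $h_i\colon\rho\cdot\delta_K\to\delta_{\omega\times K}$ by $h_i(y,k)=(i,k)$. By (P) and (N),
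$$h_i^*W=G_i\circ{!^*El}=G_i\circ{!^*Er}=h_{i+1}^*W.$$
So $h_i^*W=h_0^*W$ for all $i$. By (P) again, $\langle h_i\rangle^*W=\langle h_0\rangle^*W$ as arrows of type $\delta_\omega\cdot(\rho\cdot\delta_K)$.

The function $k\mapsto(n(k),x(k),k)$ is a probe of this filter with domain $\xi$. Reindexing along it gives
$$Ew_{n(k),k}\circ d_\xi=Ew_{0,k}\circ d_\xi.$$
So $E$ identifies the two arrows in $(\dagger)$ and is not faithful. ∎

## 7. Proof of Theorem D

An arrow of $\mathsf{Met}$ from $A$ to a $\sigma$-family $(B_s)$ is a $1$-Lipschitz map from $A$ to the metric reduced product $\int_\sigma B_s$. The full vf-subcategory $\mathsf{CMet}$ of complete spaces is taut [ST, Prop. 2.1.10]. By Theorem B, $U\mathsf{CMet}$ is taut and Segal.

Completion $B\mapsto\bar B$ gives a vu-functor $U\mathsf{Met}\to U\mathsf{CMet}$. It is faithful, because $\int_\mu B_m\to\int_\mu\bar B_m$ is an isometric embedding.

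An ultrafilter $\mu$ is countably incomplete exactly when some family of numbers $\epsilon_m\in(0,1]$ tends to $0$ along $\mu$. In that case the embedding is onto: move the $m$-th coordinate into $B_m$ by less than $\epsilon_m$. So completion is bijective on arrows of countably incomplete type. Every ultrafilter mapping to a countably incomplete one is countably incomplete. Hence $U\mathsf{Met}$ has descent at every countably incomplete ultrafilter.

If there is no measurable cardinal, all nonprincipal ultrafilters are countably incomplete. Theorem B, with $\mathcal D$ the principal ultrafilters, then shows that $U\mathsf{Met}$ is Segal.

For the other direction, let $B=(0,1]$, and let $z$ be the map from the one-point space to $0\in\bar B$. Its reindexing $z_\mu$ along $\mu\to1$ comes from an arrow into $B$ exactly when $\mu$ is countably incomplete.

Suppose the least measurable cardinal $\kappa$ is strongly compact. Let $\sigma$ be the cobounded filter on $\kappa$. For $\alpha<\kappa$, let $\tau_\alpha$ be the cobounded filter on the cardinal $|\alpha+\omega|^+<\kappa$.

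Every probe of $\tau_\alpha$ has a nonprincipal image on a set smaller than $\kappa$, so its domain is countably incomplete. The arrows $z_\mu$ therefore form a cone $G_\alpha$ of type $\tau_\alpha$ in $U\mathsf{Met}$, from the one-point space to the constant family $B$. Let $F=\hat d_\sigma$ at the one-point space.

Suppose $F$ and the $G_\alpha$ had a composite $W$. By uniqueness of composites in $U\mathsf{CMet}$, completion would send $W(\chi)$ to $z_\mu$ for every probe $\chi\colon\mu\to\sigma\cdot\tau_\alpha$. So every ultrafilter refining $\sigma\cdot\tau_\alpha$ would be countably incomplete.

However, $\sigma\cdot\tau_\alpha$ is proper and $\kappa$-complete. Indeed, $\sigma$ is $\kappa$-complete, and for each cardinal $\lambda<\kappa$, a.e. $\tau_\alpha$ is $\lambda^+$-complete. By strong compactness, this filter extends to a $\kappa$-complete ultrafilter. This is a contradiction, so $U\mathsf{Met}$ is not Segal.

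Finally, the nonexistence of measurable cardinals is consistent relative to ZFC. Magidor [M] proved that if a strongly compact cardinal is consistent, then it is consistent that the least measurable cardinal is strongly compact. This gives the independence statement. ∎
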